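# Analytic branches of travelling waves with arbitrarily many vortices for the Gross–Pitaevskii equation in $\mathbb R^2$ for small speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$, we construct a real analytic branch of slow travelling waves of the planar Gross–Pitaevskii equation with exactly $n(n+1)$ vortices. We locate the vortices up to $O(c|\ln c|)$, where $c$ is the speed. We also expand the energy, the momentum and all the derivatives with respect to $c$. For $n=1$, this is the $C^1$ branch of Chiron and Pacherie. The existence of such waves was previously known for $n\le34$. The proof is a variational reduction in which the parameters may be complex.

## 1. Introduction and statement of the results

The Gross–Pitaevskii equation
$$i\partial_t\mathfrak u+\Delta\mathfrak u+(1-|\mathfrak u|^2)\mathfrak u=0,\qquad \mathfrak u:\mathbb R\times\mathbb R^2\to\mathbb C,$$
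describes superfluids and Bose–Einstein condensates. A travelling wave of speed $c>0$ is a solution of the form $u(x_1,x_2+ct)$. Its profile solves
$$(\mathrm{TW}_c)(u):=-ic\,\partial_2u-\Delta u-(1-|u|^2)u=0 .$$
Write $\langle z,z'\rangle=\operatorname{Re}(z\overline{z'})$. When $u\to1$ at infinity, the energy and the momentum are
$$E(u)=\int\tfrac12|\nabla u|^2+\tfrac14(1-|u|^2)^2,\qquad P(u)=\frac12\int\langle i\partial_2u,u-1\rangle .$$

Slow waves are built from the stationary vortices $V_{\pm1}=\rho_1(r)e^{\pm i\theta}$. Fix $n\ge1$, and set $N=2m=n(n+1)$, $d_j=1$ for $j\le m$ and $d_j=-1$ for $j>m$. A configuration $b\in(\mathbb R^2)^N$ is called *symmetric* if $b_{m+j}=-b_j$ for $j\le m$. Let
$$V_b:=\prod_{j=1}^NV_{d_j}(\cdot-b_j),\qquad \mathcal H(y):=-\pi\sum_{j\ne j'}d_jd_{j'}\ln|y_j-y_{j'}|-\pi\sum_jd_j\,y_j\cdot e_1 .$$
The point vortex approximation predicts a travelling wave near $V_{y/c}$ when $y$ is a critical point of $\mathcal H$. We use the following one. Define the polynomials $p_k^\nu$ and their Wronskian $S^\nu$, of degree $m$, by
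$$\sum_{k\ge0}p_k^\nu(z)\lambda^k=e^{z\lambda}(1+\lambda)^\nu,\qquad S^\nu:=\operatorname{Wr}(p_1^\nu,p_3^\nu,\dots,p_{2n-1}^\nu).$$
Identifying $\mathbb R^2$ with $\mathbb C$, let $a$ be the symmetric configuration in which $a_1,\dots,a_m$ are the roots of $z\mapsto S^{-1/2}(z/2)$. For $n=1$ we get $a=(e_1,-e_1)$. For $n=2$, the points $a_1,a_2,a_3$ are the roots of $(z-1)^3+4$.

Our main result uses the spaces $X_p=\{f\in L^p,\ \nabla f\in L^{p-1}\}$ of [CP1], and the core energy $\gamma$ of a vortex, defined in (2.2).

**Theorem 1.1.** *For every $n\ge1$, there is $c_0=c_0(n)>0$ such that, for $0<c<c_0$, the equation $(\mathrm{TW}_c)$ has a finite energy solution*
$$Q_c=V_{a/c}+\Gamma_c$$
*which tends to $1$ at infinity, satisfies $Q_c(-x_1,x_2)=\overline{Q_c(x_1,-x_2)}=Q_c(x)$, and has the following properties.*

*(i) $Q_c$ has exactly $n(n+1)$ zeros. The $j$-th one has degree $d_j$ and lies at $a_j/c+O(c|\ln c|)$.*

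*(ii) For every $2<p\le\infty$, the map $c\mapsto Q_c-1$ is real analytic from $]0,c_0[$ to $X_p$. For every integer $l\ge0$ and every $\alpha<1-2/p$,*
$$\|\partial_c^l\Gamma_c\|_{X_p}\le K(n,p,l,\alpha)\,c^{\alpha-2l}.$$
*In particular,*
$$\Big\|\partial_cQ_c-\frac1{c^2}\sum_j(a_j\cdot\nabla V_{d_j})(\cdot-a_j/c)\prod_{j'\ne j}V_{d_{j'}}(\cdot-a_{j'}/c)\Big\|_{X_p}=O(c^{\alpha-2}).$$

*(iii) The energy and the momentum are real analytic in $c$, with*
$$E(Q_c)=\pi N\ln\frac1c+N\gamma-\pi\sum_{j\ne j'}d_jd_{j'}\ln|a_j-a_{j'}|+O(c^2|\ln c|),\qquad P(Q_c)=\frac{\pi N}c+O(c|\ln c|).$$
*Both expansions can be differentiated any number of times, each derivative multiplying the error by $1/c$.*

These waves are unique in neighbourhoods whose size does not depend on $c$. Let
$$\mathcal U(b,r):=\{e^{i\varphi}(V_b+v)\ :\ \varphi\text{ real valued},\ \|\nabla\varphi\|_{H^1}+\|v\|_{H^1}<r\}.$$

**Theorem 1.2.** *There is $\delta_*=\delta_*(n)>0$ such that the following holds for small $c>0$. Let $|cb-a|<\delta_*$ and let $u\in\mathcal U(b,\delta_*)$ solve $(\mathrm{TW}_c)$.*

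*(i) If $b$ is symmetric and $|u(-x)|=|u(x)|$, then $u=Q_c$ up to a constant phase.*

*(ii) If $n=1$, then $u=Q_c$ up to a translation and a constant phase, with no symmetry assumption.*

*Moreover, for $n=1$ and small $c$, $Q_c$ is the solution constructed in [CP1].*

Let $E_{\min}(\mathfrak p)$ be the least energy at momentum $\mathfrak p$.

**Corollary 1.3.** *The number of finite energy solutions of $(\mathrm{TW}_c)$, counted modulo translations and phases, tends to infinity as $c\to0$. For large $\mathfrak p$, the function $E_{\min}$ is real analytic and*
$$E_{\min}(\mathfrak p)=2\pi\ln(\mathfrak p/\pi)+2\gamma+O(\mathfrak p^{-2}\ln\mathfrak p).$$

Slow travelling waves were first obtained by Béthuel and Saut [BS], and minimizers at fixed momentum in [BGS]. Existence is now known for almost every subsonic speed [BR], and by the recent preprint [GLQW] for all of them. These variational results do not give branches.

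Chiron and Pacherie [CP1] treated the case $n=1$. They obtained a $C^1$ branch in $X_p$ on an interval depending on $p$, with vortices at $\pm(1+o(1))e_1/c$, a remainder $o(1)$, and $\partial_cQ_c$ up to $o(c^{-2})$. They then proved coercivity and local uniqueness results [CP2]. In [CP3], they proved uniqueness in a large class of maps even in $x_1$. They deduced that their branch minimizes the energy at fixed momentum, and that $E_{\min}$ is $C^2$ for large $\mathfrak p$, with $E_{\min}=2\pi\ln\mathfrak p+O(1)$.

Waves with more vortices were found numerically in [CS]. Liu and Wei [LW] constructed solutions $V_{a/c}+o(1)$ for $n\le34$, without regularity in $c$. Their restriction comes from a computer check that a certain Adler–Moser polynomial $A_n$ has simple roots, which they conjectured for all $n$. We observe that $A_n$ is a multiple of $S^{1/2}$. By [KM], it is therefore an Umemura polynomial of the third Painlevé equation. The simplicity of the roots of those polynomials is known [CLL], so the conjecture holds. We include a short direct proof. Our results concern small speeds only: we do not continue the branches through the subsonic range.

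The proof is a variational reduction, in the spirit of [dPKM], with three ingredients.

- We write $u=e^{i\phi}(V+w)$ and remove the redundancy by a gauge condition, similar to the one used for magnetic vortices [GS]. The action becomes a polynomial of degree four on a Hilbert space.
- We pin the vortices by a penalization, which makes the Hessian uniformly coercive.
- We move the vortices by a diffeomorphism whose parameters can be complex, as Hunziker [Hu] did for the nuclei of a molecule. Cauchy's inequalities then give the estimates on derivatives.

Section 2 reduces the problem to finite dimension. Section 3 constructs $Q_c$ and proves its uniqueness. Section 4 deals with the dependence on $c$. The two appendices contain the study of $a$ and an elliptic estimate.

The letter $K$ denotes constants that may depend on $n$, on orders of differentiation and on Lebesgue exponents. The smallness thresholds depend on $n$ only.

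## 2. Lyapunov–Schmidt reduction

### 2.1. Estimates on vortices

**Proposition 2.1.** *The points $a_j$ are pairwise distinct and $\sum d_ja_j=Ne_1$. The configuration $a$ is a critical point of $\mathcal H$. It is a nondegenerate critical point of the restriction of $\mathcal H$ to symmetric configurations.*

The proof is in Appendix A.

By [HH], $V_1$ is smooth, $\rho_1(0)=0$, $\rho_1'>0$ on $[0,\infty[$, $1-\rho_1=O(r^{-2})$ and $\rho_1'=O(r^{-3})$. Differentiating the equation of $\rho_1$ shows that every derivative of $1-\rho_1$ is $O(r^{-2})$. Hence, for $k\ge0$,
$$|\nabla^k(1-|V_1|^2)|\le K(1+r)^{-2},\qquad|\nabla^{k+1}V_1|\le K(1+r)^{-1}.\tag{2.1}$$
The energy density $e(V_1)$ equals $\frac1{2r^2}+O(r^{-4})$. So there is a constant $\gamma$ such that
$$\int_{B(0,L)}e(V_1)=\pi\ln L+\gamma+O(L^{-2}).\tag{2.2}$$

**Theorem 2.2** ([dPFK], Theorems 1.1 and 1.2). *The form*
$$\mathfrak B(\Phi)=\int|\nabla\Phi|^2-(1-|V_1|^2)|\Phi|^2+2\langle V_1,\Phi\rangle^2$$
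*is nonnegative on $C_c^\infty(\mathbb R^2,\mathbb C)$. Suppose that $\int|\nabla\Phi|^2+(1-|V_1|^2)|\Phi|^2+\langle V_1,\Phi\rangle^2<\infty$ and*
$$-\Delta\Phi-(1-|V_1|^2)\Phi+2\langle V_1,\Phi\rangle V_1=0.\tag{2.3}$$
*Then $\Phi=\xi\cdot\nabla V_1$ for some $\xi\in\mathbb R^2$.*

### 2.2. Setup of the proof

Let $Y$ be the space of pairs $(\phi,w)$, with $\phi$ real valued and defined up to a constant, such that
$$\|(\phi,w)\|:=\|\nabla\phi\|_{H^1}+\|w\|_{H^1}<\infty .$$
Pairs of test functions are dense in $Y$. We work with the maps $u=e^{i\varphi}(1+v)$, $(\varphi,v)\in Y$, which have finite energy.

Since $\sum d_j=0$, the map $V_b$ has a single valued phase outside a large disc, which is $O(1/|x|)$ with gradient $O(|x|^{-2})$. Cutting it off gives a smooth function $\varphi_b$ with $e^{-i\varphi_b}V_b-1\in H^1$. Thus $e^{i\phi}(V_b+w)$ belongs to our class for every $(\phi,w)\in Y$.

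Following the idea of [Ma], we define the momentum of $u=e^{i\varphi}(1+v)$ by
$$P(u)=\frac12\int\big(\langle i\partial_2u,u\rangle+\partial_2g\big),\tag{2.4}$$
where $g\in\varphi+H^1$ is any real function that makes the integrand integrable. One such function is $g=\varphi+\operatorname{Im}v$.

The value does not depend on $g$, because $\int\partial_2f=0$ when $f\in H^1$ and $\partial_2f\in L^1$. It does not depend on $(\varphi,v)$ either. Indeed, the difference $\zeta$ of two admissible phases is uniformly continuous and $e^{i\zeta}-1\in L^2$, so $\zeta\in2\pi\mathbb Z+H^2$. If $\varphi\in L^6$ and $\langle i\partial_2u,u-1\rangle\in L^1$, as will be the case for $Q_c$, the choice $g=\operatorname{Im}u$ gives the formula of the introduction.

Set $G(x)=xe^{-|x|^2}$ and $M_u(\xi)=\int G(x-\xi)|u(x)|^2dx\in\mathbb R^2$. The pinned action is
$$\mathcal F_{c,b}(u):=E(u)-cP(u)+\frac12\sum_j|M_u(b_j)|^2 .$$
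Its critical points are the solutions of
$$(\mathrm{TW}_c)(u)+2\sum_jM_u(b_j)\cdot G(\cdot-b_j)\,u=0.\tag{2.5}$$
For a single vortex,
$$M_{V_1}(0)=0,\qquad M_{V_1}'(0)=2\kappa\,\mathrm{Id},\qquad\kappa:=\frac12\int re^{-r^2}\rho_1\rho_1'\,dx>0.\tag{2.6}$$

**Lemma 2.3.** *Let $0<r\le1$.*

*(i) If $|b-b'|\le1$, then $\mathcal U(b',r)\subset\mathcal U(b,K(r+|b-b'|))$.*

*(ii) If $cb$ is close to $a$ and $u\in\mathcal U(b,r)$, then $\|M_u(b_j+\cdot)-M_{V_1}\|_{C^1(B(0,1))}\le K(r+c^2)$.*

*Proof.* For $|\xi|\le1$, let $\varphi_\xi$ be $\pm\arg\frac{x-\xi}x$ multiplied by a cutoff that vanishes for $|x|\le2$ and equals $1$ for $|x|\ge3$. Then $V_{\pm1}(\cdot-\xi)=e^{i\varphi_\xi}(V_{\pm1}+v_\xi)$, with
$$|\nabla\varphi_\xi|+|\nabla^2\varphi_\xi|+|v_\xi|+|\nabla v_\xi|\le K|\xi|(1+|x|)^{-2}.$$
Multiplying $N$ such identities gives (i). For (ii), we have $\||u|^2-|V_b|^2\|_{L^2}\le Kr$. Moreover, $|V_b|^2=|V_1(\cdot-b_j)|^2+O(c^2)$ on a disc around $b_j$ with radius of order $1/c$. ∎

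### 2.3. Change of variables

Let $\varepsilon>0$ be a small reference speed. We write $V=V_{a/\varepsilon}=\rho e^{i\theta}$. We denote by $(r_j,\theta_j)$ the polar coordinates around $a_j/\varepsilon$, and set $\tilde r=\min r_j$.

Fix $\ell>0$ such that the discs $B(a_j,3\ell)$ are disjoint, and a cutoff $\chi$ equal to $1$ on $B(0,\ell)$ and supported in $B(0,2\ell)$. Let $B_j=\{r_j<\ell/\varepsilon\}$. For a small $\delta>0$, the parameters range over
$$\Omega_\varepsilon:=\{(c,\tau,\sigma)\in\mathbb C\times(\mathbb C^2)^N\times(\mathbb C^2)^N:\ |c-\varepsilon|<\delta\varepsilon,\ |\tau|<\delta,\ |\sigma|<\varepsilon^{1/2}\}.$$
We set
$$b'=\frac{a+\tau}\varepsilon,\qquad b=b'+\sigma,\qquad\mu=\varepsilon|\ln\varepsilon|^{1/2}+|\sigma|,$$
$$T(x)=x+\frac1\varepsilon\sum_j\tau_j\chi(\varepsilon x-a_j),\qquad h(x)=\sum_jd_j\arg\frac{T(x)-b_j'}{x-a_j/\varepsilon}.$$
For real $\tau$, the map $T$ is a diffeomorphism that translates each $B_j$, and $\theta+h$ is the phase of $V_{b'}\circ T$.

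The $j$-th quotient in $h$ equals $1+\zeta$, where the two components of $\zeta$ are linear in $\tau$, vanish on $B_j$, and are $O(|\tau|)$. Its argument $\arctan(\zeta_2/(1+\zeta_1))$ therefore extends holomorphically in $\tau$, and
$$|\nabla^kh|\le K\varepsilon^k(1+\varepsilon|x|)^{-1-k}.$$

When the parameters are complex, we view $\mathbb C$-valued functions as $\mathbb R^2$-valued, view $i$ as the rotation by $\pi/2$, and complexify. In formulas, scalar products and $|\cdot|^2$ are extended bilinearly. In estimates, $|\cdot|$ is a norm. Identities that are holomorphic in the parameters only need to be checked for real values.

Define
$$J=\det T',\quad A=J(T')^{-1}(T')^{-\mathsf T},\quad Z=(-\partial_2T_1,\partial_1T_1),\quad\omega=\nabla\theta+\nabla h,\quad G_j=J\,G(T-b_j).$$
The following facts come directly from the definitions, (2.1) and $\sum d_j=0$.

**(a)** $A-\mathrm{Id}$, $J-1$ and $Z-e_2$ are $O(\delta)$ with all their derivatives. They vanish on each $B_j$ and for $|x|\ge K/\varepsilon$. Also $\operatorname{div}Z=0$, and $\operatorname{div}(A\omega)=0$ in $\mathcal D'(\mathbb R^2)$, since the gradient of the phase of $V_{b'}$ is divergence free.

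**(b)** Outside $\bigcup B_j$, we have $|\nabla^k(1-\rho)|+\varepsilon|\nabla^k\omega|\le K\tilde r^{-2}$.

**(c)** In $B_j$, we have $e^{ih}V=V_{d_j}(\cdot-a_j/\varepsilon)\,s_je^{ih_j}$, where $s_j=\prod_{j'\ne j}\rho_1(r_{j'})$ and $h_j$ is smooth. They satisfy $|\nabla h_j|\le K\varepsilon$ and $|\nabla^k(s_j-1)|+|\nabla^{k+2}h_j|\le K\varepsilon^2$.

**(d)** $|\nabla^kG_j|\le Ke^{-r_j^2/2}$, and $G_j=G(\cdot-a_j/\varepsilon-\sigma_j)$ in $B_j$.

For real parameters, we associate with $(\phi,w)\in Y$ the map $u$ defined by
$$u\circ T=e^{i(h+\phi)}U,\qquad U:=V+w.\tag{2.7}$$
Equivalently, $u=e^{i\varphi}(V_{b'}+v)$ with $\varphi\circ T=\phi$ and $v\circ T=e^{ih}w+\mathcal D$, where
$$\mathcal D:=e^{ih}V-V_{b'}\circ T=(\rho-|V_{b'}|\circ T)e^{i(\theta+h)},\qquad|\nabla^k\mathcal D|\le K\min(\varepsilon^2,\tilde r^{-2}).\tag{2.8}$$
Since $\|\mathcal D\|_{H^1}\le K\varepsilon$, we obtain
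$$\|(\varphi,v)\|\le K(\|(\phi,w)\|+\varepsilon),\qquad\|(\phi,w)\|\le K(\|(\varphi,v)\|+\varepsilon).\tag{2.9}$$

**Lemma 2.4.** *Let $\beta=\nabla(h+\phi)$, $D=\nabla+i\beta$ and $M_j=\int G_j|U|^2$. Then $\mathcal F_{c,b}(u)$ equals*
$$\begin{aligned}\mathcal F(\phi,w):={}&\int\tfrac12\langle A\,DU,DU\rangle+\tfrac J4(1-|U|^2)^2\;-\;\pi c\sum_jd_j\,b_j'\cdot e_1+\tfrac12\sum_j|M_j|^2\\&-\frac c2\int Z\cdot\Big((1-\rho^2)\nabla\theta+2\langle i\nabla V,w\rangle+\langle i\nabla w,w\rangle+(1-|U|^2)\beta\Big).\end{aligned}$$

*Proof.* Only the momentum needs a computation. In (2.4), take $g\circ T=h+\phi+\varphi_{a/\varepsilon}-\langle iw,V\rangle$, and use $J\,(\partial_2f)\circ T=Z\cdot\nabla(f\circ T)$. The integrand becomes the one displayed above, plus $Z\cdot(\nabla\varphi_{a/\varepsilon}-\nabla\theta)$. The field $\nabla\varphi_{a/\varepsilon}-\nabla\theta$ has compact support, and its curl is $-2\pi\sum d_j\delta_{a_j/\varepsilon}$. So this last term has integral $2\pi\sum d_jT_1(a_j/\varepsilon)=2\pi\sum d_jb_j'\cdot e_1$. ∎

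Because $H^1\subset L^4$, the functional $\mathcal F$ is a continuous polynomial of degree four on $Y$. It is holomorphic in $(c,\tau,\sigma)\in\Omega_\varepsilon$, and its terms of degree $2$, $3$ and $4$ are bounded uniformly in $\varepsilon$. The condition $d\mathcal F(\phi,w)=0$ reads
$$-D\cdot(A\,DU)-ic\,Z\cdot DU-J(1-|U|^2)U+2\sum_jM_j\cdot G_j\,U=0,\tag{2.10}$$
$$\operatorname{div}\Big(A\langle DU,iU\rangle-\tfrac c2(1-|U|^2)Z\Big)=0.\tag{2.11}$$
For real parameters, (2.10) is (2.5) in the new variables, and (2.11) follows from it by pairing with $iU$.

### 2.4. Estimates on the approximate solution

Let $R$ be the left-hand side of (2.10) at $(\phi,w)=0$. Let $F_0=\rho^2A\omega-\frac c2(1-\rho^2)Z$ be the vector field of (2.11) at the same point.

**Lemma 2.5.** *Uniformly on $\Omega_\varepsilon$, we have $\operatorname{div}F_0=\operatorname{div}F_1$ for some field $F_1$, and*
$$|\nabla^kR|\le\frac{K\varepsilon}{(1+\tilde r)(1+\varepsilon\tilde r)}+K|\sigma|e^{-\tilde r},\qquad|\nabla^kF_1|\le\frac{K\varepsilon}{(1+\tilde r)^2}.\tag{2.12}$$
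*Consequently $\|d\mathcal F(0)\|_{Y^*}\le K\mu$. Furthermore,*
$$\mathcal F(0)=N(\gamma-\pi\ln c)+\mathcal H(cb')+O(\mu^2).\tag{2.13}$$

*Proof.* **Step 1. Estimate of $R$.** By (c), (d) and (2.6), we have $M_j=O(|\sigma|+\varepsilon^2)$ at $w=0$. This controls the last term of (2.10).

In $B_j$, write $V^j=V_{d_j}(\cdot-a_j/\varepsilon)$ and $\Xi=s_je^{ih_j}$. The other terms of $e^{ih}R$ add up to
$$-2\nabla V^j\cdot\nabla\Xi-V^j\Delta\Xi-ic\,\partial_2(V^j\Xi)+(s_j^2-1)|V^j|^2V^j\Xi .$$
By (c), this is $O(\varepsilon/(1+r_j))$ with all its derivatives.

Outside $\bigcup B_j$, the other terms of $e^{-i\theta}R$ add up to
$$-\operatorname{div}(A\nabla\rho)+\rho\,\omega\cdot(A\omega+cZ)-J(1-\rho^2)\rho-i(2A\omega+cZ)\cdot\nabla\rho .$$
By (b), this is $O(\tilde r^{-2})$ with all its derivatives.

**Step 2. Estimate of $F_1$.** We remove divergence free fields from $F_0$ and set
$$F_1=F_0-A\omega+\sum_jd_j(1-\rho_1(r_j)^2)\nabla\theta_j .$$
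Outside $\bigcup B_j$, the bound follows from (b). In $B_j$, it follows from (c) and
$$F_1=-(1-\rho^2)(\nabla h_j+\tfrac c2e_2)+d_j(s_j^2-1)\rho_1(r_j)^2\nabla\theta_j+\sum_{j'\ne j}d_{j'}(1-\rho_1(r_{j'})^2)\nabla\theta_{j'} .$$
By density, $d\mathcal F(0)(\phi,w)=\int\langle R,w\rangle+F_1\cdot\nabla\phi$. Finally, (2.12) gives $\|R\|_{L^2}+\|F_1\|_{L^2}\le K\mu$.

**Step 3. Proof of (2.13).** At $(\phi,w)=0$, the integrals in $\mathcal F$ have the total integrand
$$\tfrac12\nabla\rho\cdot A\nabla\rho+\tfrac12\rho^2\omega\cdot A\omega+\tfrac J4(1-\rho^2)^2-\tfrac c2(1-\rho^2)Z\cdot\omega .$$
Outside $\bigcup B_j$, it equals $\frac12\omega\cdot A\omega+O(\tilde r^{-4})$. In $B_j$, it equals
$$e(V^j)+\tfrac12|\nabla h_j|^2+d_j\rho_1^2\nabla\theta_j\cdot\nabla h_j-\tfrac c2d_j(1-\rho_1^2)\partial_2\theta_j+O\big(\varepsilon^2(1+r_j)^{-2}\big).$$
The third and fourth terms have mean zero on the circles $\{r_j=\text{const}\}$. The errors integrate to $O(\varepsilon^2|\ln\varepsilon|)$. Next,
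$$\frac12\int_{\mathbb R^2\setminus\bigcup B_j}\omega\cdot A\omega+\frac12\sum_j\int_{B_j}|\nabla h_j|^2+\pi N\ln\frac\ell\varepsilon=-\pi\sum_{j\ne j'}d_jd_{j'}\ln|b_j'-b_{j'}'| .$$
To see this for real $\tau$, let $\Theta$ be the phase of $V_{b'}$ and undo the change of variables. The left-hand side is the limit as $s\to0$ of $\frac12\int_{\mathbb R^2\setminus\bigcup B(b_j',s)}|\nabla\Theta|^2+\pi N\ln s$. Green's formula identifies this limit with the right-hand side, the renormalized energy of [BBH]. We conclude with (2.2), the identity $\sum_{j\ne j'}d_jd_{j'}=-N$, and $M_j=O(\mu)$. ∎

### 2.5. Reduction of the problem

#### 2.5.1. The gauge condition

Consider the closed subspace
$$X:=\{(\phi,w)\in Y:\ -\Delta\phi=\langle w,iV\rangle\}.$$
On $X$, the norm is uniformly equivalent to $\mathcal N^{1/2}$, where $\mathcal N(\phi,w)=\int|\nabla\phi|^2+|\nabla w|^2+2|w|^2$.

**Lemma 2.6.** *There is $r_1>0$ such that the following holds for small $\varepsilon$ and real parameters.*

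*(i) If $\|(\varphi,v)\|\le r_1$, then $e^{i\varphi}(V+v)=e^{i\phi}(V+w)$ for some $(\phi,w)\in X$ with $\|(\phi,w)\|\le K\|(\varphi,v)\|$.*

*(ii) A critical point of $\mathcal F|_X$ of norm at most $r_1$ is a critical point of $\mathcal F$ on $Y$.*

*Proof.* We have $|V|^2\ge1/2$ outside $N$ distant discs of fixed radius. Poincaré's inequality near these discs gives $\|\zeta\|_{L^2}^2\le K\int|\nabla\zeta|^2+|V|^2\zeta^2$. So $-\Delta+|V|^2:H^2\to L^2$ has a uniformly bounded inverse.

For (i), we look for $\phi=\varphi+\zeta$ and $w=e^{-i\zeta}(V+v)-V$. The gauge condition becomes
$$(-\Delta+|V|^2)\zeta=\Delta\varphi+|V|^2(\zeta-\sin\zeta)+\langle e^{-i\zeta}v,iV\rangle .$$
Since $H^2\subset L^\infty$, the contraction principle gives a solution with $\|\zeta\|_{H^2}\le K\|(\varphi,v)\|$.

For (ii), recall that $\mathcal F$ depends only on $u$. Hence $d\mathcal F(\phi,w)$ vanishes on $(\zeta,-i\zeta U)$ for every real $\zeta\in H^2$. Given $(\dot\phi,\dot w)\in Y$, the pair $(\dot\phi+\zeta,\dot w-i\zeta U)$ belongs to $X$ when
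$$(-\Delta+|V|^2+\langle w,V\rangle)\zeta=\Delta\dot\phi+\langle\dot w,iV\rangle .$$
This equation is solvable in $H^2$ because $\|w\|_{L^2}$ is small. So $d\mathcal F(\phi,w)$ vanishes on $(\dot\phi,\dot w)$. ∎

#### 2.5.2. Inversion of the linearized operator

By (a) and (d), the Hessian of $\mathcal F$ at $0$ differs by $O(\delta+\varepsilon^{1/2})$, as a bilinear form on $Y$, from
$$\begin{aligned}\mathcal Q(\phi,w):={}&\int|\nabla w+iV\nabla\phi|^2+2\nabla\phi\cdot\langle\nabla V,iw\rangle-(1-|V|^2)|w|^2+2\langle V,w\rangle^2\\&+4\sum_j\Big|\int G(\cdot-a_j/\varepsilon)\langle V,w\rangle\Big|^2 .\end{aligned}$$

**Proposition 2.7.** *For small $\varepsilon$, we have $\mathcal Q\ge K^{-1}\mathcal N$ on $X$.*

*Proof.* **Step 1. Use of the gauge condition.** On $X$, an integration by parts gives
$$\int\nabla\phi\cdot\langle\nabla w,iV\rangle=\int\langle w,iV\rangle^2+\nabla\phi\cdot\langle\nabla V,iw\rangle .$$
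Since $\langle w,V\rangle^2+\langle w,iV\rangle^2=|V|^2|w|^2$, we find $\mathcal Q=\mathcal N+\mathcal K$, with
$$\mathcal K=\int4\nabla\phi\cdot\langle\nabla V,iw\rangle-(1-|V|^2)(|\nabla\phi|^2+3|w|^2)+4\sum_j\Big|\int G(\cdot-a_j/\varepsilon)\langle V,w\rangle\Big|^2 .$$
Let $X^\pm$, $\mathcal Q^\pm$, $\mathcal K^\pm$ be the same objects for the single vortex $V_{\pm1}$ centred at $0$. The identity $\mathcal Q^\pm=\mathcal N+\mathcal K^\pm$ holds on $X^\pm$.

**Step 2. $\mathcal Q^\pm$ is positive on $X^\pm\setminus\{0\}$.** By conjugation, it suffices to treat $V_1$. Let $\Phi=w+i\phi V_1$.

For test functions, the first line of $\mathcal Q^+$ is the second derivative of the energy along $t\mapsto e^{it\phi}(V_1+tw)$. As $V_1$ is a critical point, it equals $\mathfrak B(\Phi)$. By density and Theorem 2.2, this first line is nonnegative on $Y$.

Suppose that $\mathcal Q^+(\phi,w)=0$. Then $\int G\langle V_1,w\rangle=0$, and $(\phi,w)$ lies in the kernel of the first line. Testing with the pairs $(0,\dot w)$ shows that $\Phi$ solves (2.3), so $\Phi$ is smooth.

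By (2.3), the field $\langle\nabla\Phi,iV_1\rangle-\langle\Phi,i\nabla V_1\rangle$ is divergence free. Its radial component is $\rho_1^2\,\partial_r\operatorname{Im}(\Phi/V_1)$. Hence the mean of $\phi+\operatorname{Im}(w/V_1)$ on the circle of radius $r$ does not depend on $r$. Adding a constant to $\phi$, which preserves (2.3), we may assume that this mean is zero.

The circular mean of $\phi$ then belongs to $L^2(\{r>1\})$. With Poincaré's inequality on circles, we get $\phi/(1+r)\in L^2$. So Theorem 2.2 applies, and $\Phi=\xi\cdot\nabla V_1$. Now $0=\int G\langle V_1,\Phi\rangle=\kappa\xi$, hence $w=-i\phi V_1$. In particular $\phi\in H^1$, and the gauge condition becomes $-\Delta\phi+|V_1|^2\phi=0$. Therefore $(\phi,w)=0$.

**Step 3. Conclusion.** Suppose that, along a sequence $\varepsilon\to0$, there are $(\phi_\varepsilon,w_\varepsilon)\in X$ with $\mathcal N=1$ and $\limsup\mathcal Q\le0$.

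The translate $V(\cdot+a_j/\varepsilon)$ converges in $C^1_{\rm loc}$ to $e^{i\alpha_j}V_{d_j}$ for some constant $\alpha_j$. Along a subsequence, $(\nabla\phi_\varepsilon,e^{-i\alpha_j}w_\varepsilon)(\cdot+a_j/\varepsilon)$ converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$. The limit defines an element $\mathbf x_j\in X^{d_j}$, and $\sum_j\mathcal N(\mathbf x_j)\le1$.

The coefficients of $\mathcal K$ are bounded by $K/(1+\tilde r)$, so $\mathcal K(\phi_\varepsilon,w_\varepsilon)\to\sum_j\mathcal K^{d_j}(\mathbf x_j)$. Thus
$$0\ge1+\sum_j\mathcal K^{d_j}(\mathbf x_j)\ge\sum_j\mathcal Q^{d_j}(\mathbf x_j).$$
By Step 2, every $\mathbf x_j$ is zero. The first inequality then reads $0\ge1$, a contradiction. ∎

#### 2.5.3. Existence of a solution

**Proposition 2.8.** *There are $\delta,r_2>0$ such that, for small $\varepsilon$ and $(c,\tau,\sigma)\in\Omega_\varepsilon$, the complexification of $\mathcal F|_X$ has exactly one critical point $(\phi,w)$ of norm at most $r_2$. This point is holomorphic in the parameters and real for real parameters. It solves (2.10)–(2.11), and*
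$$\|(\phi,w)\|\le K\mu,\qquad\mathcal F(\phi,w)=\mathcal F(0)+O(\mu^2).$$

*Proof.* For $\delta$ and $\varepsilon$ small, Proposition 2.7 and a Neumann series show that the Hessian $\mathcal L:X\to X^*$ of $\mathcal F|_X$ at $0$ has a uniformly bounded inverse. The equation for $\mathbf x=(\phi,w)$ is
$$\mathbf x=-\mathcal L^{-1}\big(d\mathcal F(0)+\mathcal P(\mathbf x)\big),$$
where $\mathcal P$ is the sum of a quadratic map and a cubic map, both uniformly bounded. By Lemma 2.5, the right-hand side is a contraction on a ball of fixed radius $r_2$, and its fixed point is $O(\mu)$.

The iterates starting from $0$ are holomorphic in the parameters and real for real ones. They converge uniformly, so the limit has the same properties. Taylor's formula gives the critical value. Equations (2.10)–(2.11) hold for real parameters by Lemma 2.6(ii), hence on all of $\Omega_\varepsilon$. ∎

**Lemma 2.9.** *For $k\ge0$ and $1<q\le2$, this solution satisfies*
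$$\|\nabla\phi\|_{W^{k,q}}+\|w\|_{W^{k,q}}\le K\varepsilon^{1-2/q}\mu ,$$
*and $(\nabla\phi,w)$ is holomorphic on $\Omega_\varepsilon$ with values in $W^{k,q}$.*

The proof is in Appendix B. From now on, we fix the constant in $\phi$ by requiring $\phi\to0$ at infinity. By Sobolev's inequality, $\|\phi\|_{L^{2q/(2-q)}}\le K\|\nabla\phi\|_{L^q}$ for $1<q<2$.

## 3. Construction and properties of the travelling wave

### 3.1. The reduced function

**Proposition 3.1.** *There is $r_0>0$ such that, for small $c>0$ and $|cb-a|<\delta$, the functional $\mathcal F_{c,b}$ has exactly one critical point $u_{c,b}$ in $\mathcal U(b,r_0)$, up to a constant phase. It is given by (2.7) and Proposition 2.8 for any small $\varepsilon$ and any real $(c,\tau,\sigma)\in\Omega_\varepsilon$ with $b=(a+\tau)/\varepsilon+\sigma$.*

*Proof.* For any such parameters, Proposition 2.8 gives a solution of (2.5). By (2.9) and Lemma 2.3(i), it lies in $\mathcal U(b,K\mu)$, which is contained in $\mathcal U(b,r_0)$ for small $\varepsilon$. One admissible choice is $\varepsilon=c$, $\tau=cb-a$, $\sigma=0$.

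With this choice, let $u\in\mathcal U(b,r_0)$ be any critical point. By (2.9) and Lemma 2.6(i), it has the form (2.7) with $(\phi,w)\in X$ of norm at most $K(r_0+c)$. This is less than $r_2$ if $r_0$ and $c$ are small. The uniqueness in Proposition 2.8 concludes the proof. ∎

We define the reduced function $\Lambda(c,b):=\mathcal F_{c,b}(u_{c,b})$.

**Lemma 3.2.** *The function $\Lambda$ is real analytic, and $\partial_c\Lambda=-P(u_{c,b})$. Moreover, $\nabla_b\Lambda(c,b)=0$ if and only if $M_{u_{c,b}}(b_j)=0$ for all $j$. In that case $u_{c,b}$ solves $(\mathrm{TW}_c)$.*

*Proof.* Keep $\varepsilon$ and $\tau$ fixed, and let $c$ and $\sigma$ vary. The correspondence (2.7) is then fixed, and $(\phi,w)$ is analytic in $(c,\sigma)$. As it is a critical point, only the explicit dependence of $\mathcal F_{c,b}$ on the parameters contributes to the derivatives. With $u=u_{c,b}$, we get
$$\partial_c\Lambda=-P(u),\qquad\nabla_{b_j}\Lambda=M_u'(b_j)^{\mathsf T}M_u(b_j).$$
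By Lemma 2.3(ii) and (2.6), the matrix $M_u'(b_j)$ is invertible for small $c$. ∎

### 3.2. End of the construction

Write
$$\Lambda(c,y/c)=N(\gamma-\pi\ln c)+\mathcal H(y)+\mathcal R(c,y).\tag{3.1}$$
Apply Proposition 2.8 and (2.13) with $\sigma=0$ and $\tau=\varepsilon y/c-a$. For some fixed $\delta_1>0$ and every small $\varepsilon$, we find that $\mathcal R$ extends holomorphically to $\{|c-\varepsilon|<\delta_1\varepsilon,\ |y-a|<2\delta_1\}$, where
$$|\mathcal R|\le K\varepsilon^2|\ln\varepsilon|.\tag{3.2}$$
By Cauchy's inequalities, $\nabla_y\mathcal R$ and $\nabla_y^2\mathcal R$ obey the same bound for $|y-a|<\delta_1$.

We now use Proposition 2.1 and the contraction principle. For some fixed $\delta_2>0$, the restriction of $\mathcal H+\mathcal R(c,\cdot)$ to symmetric configurations has exactly one critical point $y(c)$ with $|y(c)-a|<\delta_2$. It is holomorphic in $c$, and
$$|y(c)-a|\le K\varepsilon^2|\ln\varepsilon|\qquad\text{for }|c-\varepsilon|<\delta_1\varepsilon.\tag{3.3}$$
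For real $c$, uniqueness shows that $y(c)$ is real and does not depend on $\varepsilon$.

The transformation $u\mapsto\overline{u(-\,\cdot)}$ preserves $E$ and $P$. It maps $V_b$ to $V_{\iota b}$, where $(\iota b)_j=-b_{j\pm m}$. By Proposition 3.1, $\Lambda(c,\iota b)=\Lambda(c,b)$. The fixed points of the orthogonal involution $\iota$ are the symmetric configurations. So $y(c)/c$ is a critical point of $\Lambda(c,\cdot)$ with respect to all variations. By Lemma 3.2,
$$Q_c:=u_{c,\,y(c)/c}$$
solves $(\mathrm{TW}_c)$.

Take $\varepsilon=c$, $\tau=0$ and $\sigma=(y(c)-a)/c$, so that $\mu\le Kc|\ln c|$. By Lemma 2.9,
$$Q_c=e^{i\phi}(V_{a/c}+w),\qquad\|\nabla\phi\|_{H^k}+\|w\|_{H^k}\le Kc|\ln c|.\tag{3.4}$$
Our normalization of $\phi$ gives $Q_c\to1$ at infinity. The uniqueness in Proposition 3.1 then gives $\overline{Q_c(-x)}=Q_c(x)$.

**Proof of Theorem 1.1(i).** We have $|V_{a/c}|\ge K^{-1}\min(1,\tilde r)$. The differential of $V_{a/c}$ at $a_j/c$ has a uniformly bounded inverse and a determinant of sign $d_j$. Since $\|w\|_{C^1}\le Kc|\ln c|$, the zeros of $V_{a/c}+w$ lie within $Kc|\ln c|$ of the points $a_j/c$. By the inverse function theorem, there is exactly one near each of these points, and its degree is $d_j$. ∎

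**Proof of Theorem 1.1(iii).** Let $I(c)=\Lambda(c,y(c)/c)=E(Q_c)-cP(Q_c)$. By Lemma 3.2, $P(Q_c)=-I'(c)$, and so $E(Q_c)=I(c)-cI'(c)$. By (3.1)–(3.3), $I$ is holomorphic on the disc $|c-\varepsilon|<\delta_1\varepsilon$, where
$$I(c)=N(\gamma-\pi\ln c)+\mathcal H(a)+O(\varepsilon^2|\ln\varepsilon|).$$
We apply Cauchy's inequalities at $c=\varepsilon$ and use $\sum d_ja_j=Ne_1$. ∎

### 3.3. Uniqueness

**Proof of Theorem 1.2.** By Lemma 2.3(ii) and (2.6), $M_u$ has a unique zero $\hat b_j$ in a small fixed disc around $b_j$, and $|\hat b_j-b_j|\le K(\delta_*+c^2)$. In case (i), $M_u$ is odd, so $\hat b$ is symmetric. In case (ii), we translate $u$ by $(\hat b_1+\hat b_2)/2$ to make $\hat b$ symmetric.

In both cases, $|c\hat b-a|\le K(\delta_*+c^2)$. By Lemma 2.3(i), $u\in\mathcal U(\hat b,K(\delta_*+c^2))$. Moreover $u$ solves (2.5) for $\hat b$. If $\delta_*$ and $c$ are small, Proposition 3.1 gives $u=u_{c,\hat b}$ up to a phase. Lemma 3.2 gives $\nabla_b\Lambda(c,\hat b)=0$, hence $c\hat b=y(c)$. This proves (i) and (ii).

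The solution of [CP1] tends to $1$ at infinity and has even modulus. With $b=(d_ce_1,-d_ce_1)$ and $cd_c\to1$, it has the following description ([CP1], Section 3.2 and Lemma 3.8 for the estimates, with decay exponent $1/2$). Its difference with $V_b$ is $o(1)$ in $C^1$ on $\{\tilde r\le3\}$, where $\tilde r$ now denotes the distance to $\pm d_ce_1$. On $\{\tilde r\ge2\}$ it equals $V_be^\Psi$, with
$$\operatorname{Im}\Psi=o(1),\qquad|\operatorname{Re}\Psi|+|\nabla\Psi|+|\nabla^2\Psi|=o(1)\,\tilde r^{-3/2}.$$
Take for $\varphi$ the product of $\operatorname{Im}\Psi$ with a cutoff going from $0$ to $1$ in $\{2\le\tilde r\le3\}$. This shows that the solution lies in $\mathcal U(b,o(1))$. By (i), it equals $Q_c$. ∎

The polynomial $S^{-1/2}$ is real, so the set $\{a_1,\dots,a_m\}$ is invariant under conjugation. By (3.4), Theorem 1.2(i) applies to $\overline{Q_c(x_1,-x_2)}$, which must therefore equal $Q_c$. Together with $\overline{Q_c(-x)}=Q_c(x)$, this gives both symmetries of Theorem 1.1.

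**Proof of Corollary 1.3.** The waves obtained for different values of $n$ have different numbers of zeros, which proves the first statement. For $n=1$ and small $c$, [CP3] shows that $E_{\min}(P(Q_c))=E(Q_c)$. By Theorem 1.1(iii), $c\mapsto P(Q_c)$ is an analytic diffeomorphism onto a half-line when $c$ is small. It remains to eliminate $c$ between
$$P(Q_c)=\frac{2\pi}c\big(1+O(c^2|\ln c|)\big)\quad\text{and}\quad E(Q_c)=2\pi\ln\frac2c+2\gamma+O(c^2|\ln c|).\qquad∎$$

## 4. Analyticity of the branch $c\mapsto Q_c$

This section proves Theorem 1.1(ii). Let $2<p<\infty$ and $q=2p/(p+2)\in\,]1,2[$, so that $p=2q/(2-q)$ and $2-2/q=1-2/p$. For $k\ge2$, let
$$\mathcal B^k:=\{f\in L^p:\ \nabla f\in W^{k,q}\}.$$
By Sobolev embedding, $\mathcal B^k$ is a Banach algebra that contains $W^{k+1,q}$. Since $q<p-1$, it embeds in $X_p\cap X_\infty$. It is thus enough to work in $\mathcal B^k$; the case of $X_\infty$ follows by taking $p$ large.

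### 4.1. Proof of the analyticity

Fix $\varepsilon\in\,]0,c_0[$, and take $\tau=0$ and $\sigma=y(c)/c-a/\varepsilon$. By (3.3), these parameters belong to $\Omega_\varepsilon$ when $c$ is in a complex neighbourhood of $\varepsilon$. For real $c$, Proposition 3.1 gives
$$Q_c-1=(e^{i\phi}-1)(V+w)+(V-1)+w .$$
Here $V-1\in\mathcal B^k$ does not depend on $c$. By Lemma 2.9, $\phi$ and $w$ are holomorphic in $c$ with values in the algebra $\mathcal B^k$. Hence $c\mapsto Q_c-1$ is real analytic near $\varepsilon$.

### 4.2. Proof of the estimate on $\partial_c^l\Gamma_c$

We now let the change of variables follow the vortices, by taking
$$\tau=(\varepsilon/c-1)a,\qquad\sigma=(y(c)-a)/c .$$
Then $b'=a/c$ and $b=y(c)/c$. These parameters belong to $\Omega_\varepsilon$ on a disc $|c-\varepsilon|<\delta_3\varepsilon$, with $\delta_3$ fixed, and $\mu\le K\varepsilon|\ln\varepsilon|$ there. For real $c$,
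$$\Gamma_c\circ T=\mathcal G+\mathcal D,\qquad\mathcal G:=e^{ih}\big((e^{i\phi}-1)(V+w)+w\big),$$
with $\mathcal D$ as in (2.8).

**Step 1. Estimate of $\mathcal G$.** By Lemma 2.9, $\phi$ and $w$ are $O(\varepsilon^{1-2/p}|\ln\varepsilon|)$ in $\mathcal B^k$. We have $\|\nabla V\|_{H^k}\le K|\ln\varepsilon|^{1/2}$ and $\|\nabla h\|_{H^k}\le K$. Since $\|fg\|_{L^q}\le\|f\|_{L^p}\|g\|_{L^2}$, multiplication by $V$ and by $e^{ih}$ have norms at most $K|\ln\varepsilon|^{1/2}$ and $K$ on $\mathcal B^k$. So $\mathcal G$ is holomorphic in $c$, with $\|\mathcal G\|_{\mathcal B^k}\le K\varepsilon^{1-2/p}|\ln\varepsilon|^2$. Cauchy's inequalities give, at $c=\varepsilon$,
$$\|\partial_c^l\mathcal G\|_{\mathcal B^k}\le K\varepsilon^{1-2/p-l}|\ln\varepsilon|^2 .$$

**Step 2. Estimate of $\mathcal D$.** For $l\ge1$, the functions $\partial_c^lT$, $\partial_c^l(T^{-1})$, $\partial_c^l(a/c)$ and $\partial_c^lh$ are $O(\varepsilon^{-1-l})$, hence $O(\varepsilon^{-2l})$, with all their spatial derivatives. In $B_j$, the factor $V_{d_j}(T-a_j/c)$ does not depend on $c$. Every other modulus $\rho_1(|T-a_{j'}/c|)$ is evaluated at a distance at least $K^{-1}\max(1/\varepsilon,\tilde r)$, and outside $\bigcup B_j$ this holds for all the factors. Differentiating (2.8) therefore gives
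$$|\partial_c^l\nabla^k\mathcal D|\le K\varepsilon^{-2l}\min(\varepsilon^2,\tilde r^{-2}),\qquad\text{hence}\qquad\|\partial_c^l\mathcal D\|_{\mathcal B^k}\le K\varepsilon^{1-2/p-2l}.$$

**Step 3. Conclusion.** We differentiate $\Gamma_c=(\mathcal G+\mathcal D)\circ T^{-1}$ at $c=\varepsilon$, where $T=\mathrm{Id}$. The function $\partial_c^l\Gamma_c$ is a finite sum of terms
$$\partial_c^{l_0}\nabla^s(\mathcal G+\mathcal D)\cdot\partial_c^{l_1}(T^{-1})\cdots\partial_c^{l_s}(T^{-1}),\qquad l_0+\dots+l_s=l,\quad l_1,\dots,l_s\ge1 .$$
For $s\ge1$, the first factor is controlled in $W^{k+1,q}$ by Steps 1 and 2, which hold for every $k$. The other factors are bounded as in Step 2. Thus
$$\|\partial_c^l\Gamma_c\|_{\mathcal B^k}\le Kc^{1-2/p-2l}|\ln c|^2 .$$
The formula for $\partial_cQ_c$ is the case $l=1$. This completes the proof of Theorem 1.1. ∎

## Appendix A. Proof of Proposition 2.1

The link between Wronskians and translating vortices is classical [AM, Ba, LW], and Step 2 is Crum's argument [Cr]. Nondegeneracy was proved in [LW] under their assumption on the roots, using a chain of Darboux transformations. Step 3 relies instead on trivial monodromy, a point of view taken from [DG].

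**Step 1. If $\nu\notin\mathbb Z$, the roots of $S^\nu$ are simple.** Let $\mathcal V$ be the span of $p_1^\nu,p_3^\nu,\dots,p_{2n-1}^\nu$, and let $\partial=d/dz$. The generating function gives
$$\partial p_k^\nu=p_{k-1}^\nu,\qquad(1+\partial)p_k^\nu=p_k^{\nu+1},\qquad\big(z\partial^2+(z+\nu+1)\partial\big)p_k^\nu=k(1+\partial)p_k^\nu .$$
Therefore $\mathcal V$ is invariant under $\partial^2$. It is also invariant under $(1-\partial)(z\partial^2+(z+\nu+1)\partial)$, which maps $p_k^\nu$ to $k(p_k^\nu-p_{k-2}^\nu)$. The leading term of this operator is $-z\partial^3$.

Let $z_0\ne0$, and let $k_1<\dots<k_n$ be the orders of vanishing at $z_0$ of the nonzero elements of $\mathcal V$. The Wronskian vanishes at $z_0$ to the order $\sum_s(k_s-s+1)$. By the two invariances, the set of orders is stable under subtracting $2$ or $3$, as long as the result is nonnegative. So it contains $0,1,\dots,k_n-2$. It is then $\{0,\dots,n-1\}$ or $\{0,\dots,n-2,n\}$, and $S^\nu$ vanishes at $z_0$ to the order $0$ or $1$.

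It remains to show that $S^\nu(0)\ne0$. This is the determinant with entries
$$\binom\nu{k-s}=\binom\nu k\pi_s(k),\qquad\pi_s(k):=\prod_{t=0}^{s-1}\frac{k-t}{\nu-k+t+1},$$
for $0\le s<n$ and $k=1,3,\dots,2n-1$. A linear relation between the rows gives a rational function $\sum\alpha_s\pi_s$ with $n$ zeros and a numerator of degree at most $n-1$. This function vanishes identically. Evaluating it at $k=0,1,\dots,n-1$ gives $\alpha_0=\dots=\alpha_{n-1}=0$.

**Step 2. The configuration $a$ is a critical point.** Multiplying the generating function by an even series in $\lambda$ with constant term $1$ does not change the Wronskian. Since $(1-\lambda)^\nu=(1+\lambda)^{-\nu}(1-\lambda^2)^\nu$, we get $S^\nu(-z)=\pm S^{-\nu}(z)$. The same remark identifies $S^{1/2}$, up to a constant, with the polynomial $A_n$ of [LW], whose generating function is $e^{z\lambda}\big(\frac{1+\lambda}{1-\lambda}\big)^{1/4}$.

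Take $\nu=-1/2$. Let $L=\partial^n-(\ln S^\nu)'\partial^{n-1}+\cdots$ be the monic operator with kernel $\mathcal V$, that is, $Lf=\operatorname{Wr}(p_1^\nu,\dots,p_{2n-1}^\nu,f)/S^\nu$. The operator $L\partial^2$ vanishes on $\mathcal V$, so it is right divisible by $L$. Comparing the top coefficients gives $L\partial^2=(\partial^2+2(\ln S^\nu)'')L$. Moreover, $(1+\partial)p_k^\nu=p_k^{\nu+1}$ gives $Le^{-z}=\pm e^{-z}S^{1/2}/S^{-1/2}$.

After the substitution $z\mapsto-z/2$, we find that
$$\psi=e^{z/2}\prod_j(z-a_j)^{d_j}\qquad\text{solves}\qquad\psi''=\Big(\frac14+\sum_{j>m}\frac2{(z-a_j)^2}\Big)\psi.\tag{A.1}$$
By Step 1, points of the same degree are distinct. If two points of opposite degrees coincided, $\psi$ would be regular and nonzero at a pole of the potential, which contradicts (A.1). So all the $a_j$ are distinct.

For distinct points $z_j$, set
$$f=\frac12+\sum_j\frac{d_j}{z-z_j},\qquad F_j=\frac12+\sum_{j'\ne j}\frac{d_{j'}}{z_j-z_{j'}} .$$
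A partial fraction decomposition gives
$$q^\pm:=f^2\pm f'-\frac14=\sum_j\frac{1\mp d_j}{(z-z_j)^2}+\sum_j\frac{2d_jF_j}{z-z_j}.\tag{A.2}$$
For $z_j=a_j$ we have $f=\psi'/\psi$, so (A.1) means that all the $F_j$ vanish. Locally, $\mathcal H$ is the real part of a holomorphic function whose partial derivatives are $-2\pi d_jF_j$. Hence $a$ is a critical point. Also, $0=\sum d_ja_jF_j=\frac12(\sum d_ja_j-N)$.

**Step 3. Nondegeneracy.** On symmetric configurations, $F_{m+j}=F_j$. If the restriction of $\mathcal H$ is degenerate at $a$, there is thus a symmetric $\xi\ne0$ such that $F_j(a+t\xi)=O(t^2)$ for all $j$. Let $f_t$ and $q_t^\pm$ correspond to the points $a+t\xi$, and let a dot denote $\partial_t$ at $t=0$.

The function
$$\dot f=\sum_{j\le m}\xi_j\big((z-a_j)^{-2}+(z+a_j)^{-2}\big)$$
is even and nonzero. We have $\dot q^+=2f_0\dot f+\dot f'$, and $f_0\to1/2$ at infinity. Therefore
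$$\dot q^+\sim Cz^{-l}\ \text{ at infinity},\qquad\text{with }C\ne0\text{ and }l\ge2\text{ even}.\tag{A.3}$$

For $0<\lambda<1/2$, consider the system
$$\psi'=f_t\psi+\tilde\psi,\qquad\tilde\psi'=-f_t\tilde\psi+(\lambda^2-\tfrac14)\psi .$$
It is equivalent to each of the equations $\psi''=(q_t^++\lambda^2)\psi$ and $\tilde\psi''=(q_t^-+\lambda^2)\tilde\psi$. Take a small fixed circle around $a_j$. By (A.2), one of the two potentials differs on this circle by $O(t^2)$ from a function holomorphic in the disc. So the monodromy of the system around each $a_j$ is $\mathrm{Id}+O(t^2)$, and the same holds along any circle enclosing all the $a_j$.

The solutions $\psi_1,\psi_2$ of $\psi''=(q_0^++\lambda^2)\psi$ are thus single valued. By variation of constants, the vanishing of the first order term of the monodromy gives
$$\oint\dot q^+\psi_1\psi_2\,dz=0$$
on such a circle.

Put $z=\zeta/\lambda$ with $|\zeta|=1$, and let $\lambda\to0$. We have $q_0^+\sim n(n+1)z^{-2}$ at infinity. By (A.3) and the continuous dependence of solutions on the coefficients,
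$$\oint\zeta^{-l}\psi_1\psi_2\,d\zeta=0\qquad\text{for all solutions of}\quad\psi''=\Upsilon\psi,\quad\Upsilon:=1+\frac{n(n+1)}{\zeta^2}.$$

Choose the two Frobenius solutions, which are $\zeta^{-n}$ and $\zeta^{n+1}$ times even entire series with constant term $1$. Their product $g=\sum_{k\ge1\text{ odd}}g_k\zeta^k$ has $g_1=1$ and solves $g'''=4\Upsilon g'+2\Upsilon'g$. This means that
$$(k-1)\big(k(k-2)-4n(n+1)\big)g_k=4(k-2)g_{k-2}.$$
By induction, $g_k\ne0$ for every odd $k\ge1$. But $l-1$ is odd, and the vanishing of the integral says that $g_{l-1}=0$. This contradiction ends the proof. ∎

## Appendix B. Elliptic computations: proof of Lemma 2.9

**Step 1. The case $q=2$.** The gauge condition gives $\|\nabla\phi\|_{H^{k+1}}\le K(\|\nabla\phi\|_{L^2}+\|w\|_{H^k})$. Let $M_j^0$ be the value of $M_j$ at $w=0$, so that $M_j-M_j^0=O(\mu)$. Equation (2.10) can be written
$$-\operatorname{div}(A\nabla w)+w=-R-2\sum_j(M_j-M_j^0)\cdot G_j\,V+\mathcal S .$$
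Here $\mathcal S$ is a polynomial without constant term in $w,\nabla w,\nabla\phi,\nabla^2\phi$, whose coefficients are uniformly bounded with all their derivatives. The only monomials containing $\nabla w$ are of type $\nabla w$ and $\nabla\phi\,\nabla w$. The only ones containing $\nabla^2\phi$ are of type $\nabla^2\phi$ and $w\nabla^2\phi$.

Suppose that $\|w\|_{H^k}\le K\mu$ for some $k\ge1$, which is true for $k=1$. By Sobolev embedding and (2.12), the right-hand side is $O(\mu)$ in $H^{k-1}$. As $A$ is close to the identity, elliptic regularity gives $\|w\|_{H^{k+1}}\le K\mu$. The case $q=2$ follows by induction.

**Step 2. The case $1<q<2$.** We write $f\approx0$ when $\|f\|_{W^{k,q}}\le K\varepsilon^{1-2/q}\mu$ for every $k$. Define $s>2$ by $1/s=1/q-1/2$. Each of the functions
$$A-\mathrm{Id},\quad J-1,\quad Z-e_2,\quad\nabla V,\quad1-|V|^2,\quad\nabla h,\quad G_j,\quad w,\quad\nabla\phi$$
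is $O(\varepsilon^{1-2/q})$ in every $W^{k,s}$. By Step 1 and Hölder's inequality, its product with $w$, with $\nabla\phi$, or with any of their derivatives is $\approx0$. We also have $(M_j-M_j^0)\cdot G_j\approx0$, and $R\approx0$ and $F_1\approx0$ by (2.12).

Set $w_1=\langle w,V\rangle$, $w_2=\langle w,iV\rangle=-\Delta\phi$ and $\psi=\phi+w_2$. Discarding the terms above, (2.10) becomes
$$-\Delta w-iV\Delta\phi-ic\,\partial_2w+cV\partial_2\phi+2w_1V\approx0 .$$
We pair this with $V$. We also subtract $F_0$ from the field in (2.11) and use $\operatorname{div}F_0=\operatorname{div}F_1$. This yields
$$-\Delta w_1+2w_1+c\,\partial_2\psi\approx0,\qquad\Delta\psi+c\,\partial_2w_1=\operatorname{div}F\quad\text{with }F\approx0 .$$

Since $\nabla\psi\in L^2$, we have $\nabla\psi=\Pi(F-cw_1e_2)$, where $\Pi$ is the Fourier multiplier $\xi\xi^{\mathsf T}/|\xi|^2$. This operator is bounded on $W^{k,q}$. Hence
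$$\Big(|\xi|^2+2-c^2\frac{\xi_2^2}{|\xi|^2}\Big)\widehat{w_1}=\hat f\qquad\text{with }f\approx0 .$$
The reciprocal of this symbol satisfies the hypotheses of Mikhlin's theorem, uniformly for complex $|c|\le1$. So $w_1\approx0$ and $\nabla\psi\approx0$. It follows that $\nabla\phi=(1-\Delta)^{-1}\nabla\psi\approx0$, then that $w_2=-\Delta\phi\approx0$, and finally that
$$w=(w_1+iw_2)V+(1-|V|^2)w\approx0 .$$

The pair $(\nabla\phi,w)$ is therefore bounded in $W^{k,q}$ on $\Omega_\varepsilon$. Its pairing with any test function is holomorphic, so it is holomorphic with values in $W^{k,q}$. ∎
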